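\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{bm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof for inverse random source problems]{A short proof of
single-realization uniqueness for random acoustic and elastic sources}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Li, Helin, and Li proved that the strength of a microlocally isotropic Gaussian
source is determined by one realization of the acoustic or elastic wave field,
whose squared amplitude is averaged over frequency at points away from the
source. We give a short proof which treats both equations in two and three
dimensions at once. It rests on one $L^2$ estimate: on a spherical wave, the
covariance operator acts to leading order as a multiplication. The estimate
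follows from the eikonal equation and Plancherel's theorem. No conormal
distributions, changes of coordinates, stationary phase, or truncated Hankel
expansions are used. The argument applies to every real order of the covariance
operator and gives the constants in the recovery formulas directly.
\end{abstract}

\maketitle

\section{Introduction}

An inverse source problem asks for the origin of a wave which is observed at a
distance. Such problems occur in medical imaging, antenna design, and
seismology \cite{I}. Data at one frequency do not determine a general source,
and this has led to the use of many frequencies \cite{BLT}. When the source is
random, the unknowns are its statistics \cite{D}. For sources driven by white
noise, these can be found from moments of the acoustic or elastic field
\cite{BCL16,BCL17}, but estimating the moments takes many realizations.

Lassas, P\"aiv\"arinta, and Saksman \cite{LPS} showed, for a random
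Schr\"odinger potential, that an average over frequency can replace the average
over realizations; see also \cite{CHL}. Li, Helin, and Li \cite{LHL} established
the corresponding theorem for sources. Let $f$ be a centered Gaussian source in
a bounded domain $D\subset\mathbb R^d$, $d=2,3$, whose covariance operator has
the principal symbol $\phi(y)|\xi|^{-m}$ with $d\le m<d+\frac12$. Let $u$ be the
radiating solution of the Helmholtz or Navier equation. Their main result
\cite[Theorems 3.9, 3.11, 4.6, and 4.8]{LHL} says that, at each point $x$ of a
domain $U$ away from $D$, almost surely
\begin{equation}\label{main}
\lim_{Q\to\infty}\frac1{Q-1}\int_1^Q\omega^{m+3-d}|u(x,\omega)|^2{\rm d}\omega
=C\int_D\frac{\phi(y)}{|x-y|^{d-1}}{\rm d}y
\end{equation}
with an explicit constant $C$, and that these limits determine $\phi$.

The proof in \cite{LHL} treats the covariance kernel as a conormal distribution
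and follows its symbol through several changes of coordinates, separately for
$d=2$ and $d=3$. In the plane, the Green function is first replaced by a
truncated expansion. For elastic waves, the products of the pieces of the Green
tensor are then examined one by one. The theorem has since been extended to
elastic media with a linear load \cite{LL}, to rougher acoustic sources
\cite{LW1}, and to biharmonic waves \cite{LW2}. The near-field proofs known to
us either repeat this microlocal computation or quote its outcome. Far-field
data are easier, because a pseudo-differential operator applied to a plane wave
returns its symbol exactly. Li, Li, and Wang \cite{LLW} use this fact and
integration by parts to estimate far-field covariances. Their argument is the
closest in spirit to ours, although it does not cover \eqref{main}.

In this paper, we prove \eqref{main} and the uniqueness of $\phi$ for all real
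$m$. Instead of working with the covariance kernel, we apply the covariance
operator to a spherical wave $a(y)e^{{\rm i}k|x-y|}$. Such a wave nearly solves
the Helmholtz equation, so its Fourier transform concentrates near $|\xi|=k$,
and the operator acts on it nearly as multiplication by $k^{-m}\phi$. One
integration by parts then gives both the mean and the variance of the frequency
average. The acoustic Green function is exactly one spherical wave and the
elastic Green tensor is exactly a sum of two, so a single lemma covers all four
cases. The values of $C$ printed in the arXiv version of \cite{LHL} need
correction. We prove the theorem with the correct values and compare them at the
end of Section 4.

Several ingredients are classical. Lemma \ref{wave} is a case of the leading
term in H\"ormander's expansion of a pseudo-differential operator on an
oscillatory function \cite{H65}; we prove it directly. The plan of computing a
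mean and then using Gaussian decorrelation comes from \cite{LPS}, and the passage
to almost sure convergence is Rajchman's subsequence argument
\cite[Section 5.1]{C}. Lemma \ref{riesz} is a uniqueness theorem for Riesz
potentials of a kind that goes back to \cite{R}; see also \cite{IM}. Its proof
starts with iterated Laplacians, as in \cite{LHL}, and ends with polynomial
moments, as in \cite{AQ}.

Section 2 describes the source and proves the two lemmas on spherical waves.
Sections 3 and 4 deduce the acoustic and the elastic theorem, respectively, and
Section 5 contains closing remarks.

\section{Preliminaries}

Throughout, $d=2$ or $3$. We write $a\lesssim b$, or $a=O(b)$, when
$|a|\le Cb$ with a constant $C$ that does not depend on the frequencies or on
$Q$.

\subsection{Sobolev spaces}

Let $\|\cdot\|$ be the norm of $L^2(\mathbb R^d)$. Let
$\Lambda=(I-\Delta)^{1/2}$ be the Fourier multiplier with symbol
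$(1+|\xi|^2)^{1/2}$, so that $\|\Lambda^sw\|$ is the $H^s$ norm of $w$. The only
result we need on pseudo-differential operators is their Sobolev continuity
\cite[Theorem 18.1.13]{H3}: if the symbol $\sigma$ of $P$ has order $s$, that is,
$|\partial_\xi^\alpha\partial_y^\beta\sigma(y,\xi)|\le
C_{\alpha\beta}(1+|\xi|)^{s-|\alpha|}$ for all $\alpha,\beta$, then
$\|Pw\|\lesssim\|\Lambda^sw\|$.

\subsection{Generalized Gaussian random functions}

A centered generalized Gaussian random function is a random real distribution
$q$ such that $\langle q,w\rangle$ is a centered Gaussian variable for every real
$w\in C_0^\infty(\mathbb R^d)$. The pairing is extended linearly to complex test
functions, so $\overline{\langle q,w\rangle}=\langle q,\overline w\rangle$. The
covariance operator $C_q$ is defined by
\[
\mathbb E\big[\langle q,w\rangle\langle q,v\rangle\big]=\langle C_qw,v\rangle.
\]
The following model is that of \cite{LPS,LHL}.

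\begin{definition}
Let $m\in\mathbb R$ and $0\le\phi\in C_0^\infty(D)$. We call $q$ microlocally
isotropic of order $m$ in $D$, with strength $\phi$, if $q$ is almost surely
supported in $\overline D$ and $C_q$ is a classical pseudo-differential operator
with principal symbol $\phi(y)|\xi|^{-m}$.
\end{definition}

The kernel of such a $C_q$ has compact support, and $C_q-\phi\Lambda^{-m}$ has a
symbol of order $-m-1$. Hence
\begin{equation}\label{symbol}
\|(C_q-\phi\Lambda^{-m})w\|\lesssim\|\Lambda^{-m-1}w\|,\qquad
w\in C_0^\infty(\mathbb R^d).
\end{equation}

We also use Isserlis' formula \cite{Is}: for centered jointly Gaussian
variables, $\mathbb E[Z_1Z_2Z_3Z_4]$ is the sum of
$\mathbb E[Z_iZ_j]\,\mathbb E[Z_kZ_l]$ over the three pairings of the indices.
By multilinearity it holds for complex variables whose real and imaginary parts
are jointly Gaussian. Applied to $X,\overline X,Y,\overline Y$, it reads
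\begin{equation}\label{wick}
{\rm Cov}(|X|^2,|Y|^2)=|\mathbb E[X\overline Y]|^2+|\mathbb E[XY]|^2.
\end{equation}

\medskip
{\bf Assumption A}: The source domain $D$ and the measurement domain $U$ are
nonempty bounded open subsets of $\mathbb R^d$ with ${\rm dist}(D,U)>0$.

\medskip
{\bf Assumption B}: The source $f=(f_1,\dots,f_n)$ is a centered Gaussian vector
field. Its components are mutually uncorrelated, and all are microlocally
isotropic in $D$ with the same order $m\in\mathbb R$ and the same strength
$\phi$.

\medskip
Assumption A is in force from now on. The acoustic and elastic sources of
\cite{LHL} are the cases $n=1$ and $n=d$ of Assumption B, with
$m\in[d,d+\frac12)$.

\subsection{Spherical waves}

Fix $x\in U$ and put
\[
r=r(y)=|y-x|,\qquad \theta=\nabla r=\frac{y-x}{|y-x|}.
\]
Derivatives are taken in $y$ unless indicated otherwise. An \emph{amplitude} is
a function $a(y,h)\in C^\infty(\mathbb R^d\times\mathbb R)$ which vanishes for
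$y$ outside a fixed compact subset of $\mathbb R^d\setminus\{x\}$. We shall set
$h=\omega^{-1}$ with $\omega\ge1$; then $a(\cdot,h)$ and each of its derivatives
are bounded uniformly in $\omega$.

\begin{lemma}\label{wave}
Let $q$ be microlocally isotropic of order $m$ in $D$, with strength $\phi$. Let
$a$ be an amplitude, let $c>0$, and put
$w=a(y,\omega^{-1})e^{{\rm i}c\omega r}$. Then
\[
\|C_qw-(c\omega)^{-m}\phi w\|\lesssim\omega^{-m-1},\qquad\omega\ge1.
\]
\end{lemma}

\begin{proof}
Write $k=c\omega$. Since $|\nabla r|=1$, the terms of order $k^2$ cancel in
\[
(\Lambda^2-k^2)w=\omega\,\tilde a(y,\omega^{-1})e^{{\rm i}kr},\qquad
\tilde a=h(a-\Delta a)-{\rm i}c\,(2\theta\cdot\nabla a+a\Delta r).
\]
The function $\tilde a$ is again an amplitude. By iteration,
\begin{equation}\label{quasi}
\|(\Lambda^2-k^2)^Nw\|\lesssim k^N,\qquad N=0,1,2,\dots.
\end{equation}

Let $t\ge1$ and let $s$ lie between $t$ and $k$. As $s,k\ge\min(1,c)$, both
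$s/k$ and $k/s$ are $O(1+|t-k|)$. Thus
$s^{-m-1}\lesssim k^{-m-1}(1+|t-k|)^{|m+1|}$. Fix an integer $N\ge|m+1|+1$. The
mean value theorem and the inequality $k|t-k|\le|t^2-k^2|$ give
\[
t^{-m-1}+|t^{-m}-k^{-m}|\lesssim k^{-m-1}(1+|t-k|)^N
\lesssim k^{-m-1}\big(1+k^{-N}|t^2-k^2|^N\big),
\]
uniformly in $t$. Take $t=(1+|\xi|^2)^{1/2}$. By Plancherel's theorem and
\eqref{quasi},
\[
\|\Lambda^{-m-1}w\|+\|(\Lambda^{-m}-k^{-m})w\|\lesssim k^{-m-1}.
\]
Since
$C_qw-k^{-m}\phi w=(C_q-\phi\Lambda^{-m})w+\phi(\Lambda^{-m}-k^{-m})w$,
the lemma follows from \eqref{symbol}.
\end{proof}

For vector fields we write $\langle f,w\rangle=\sum_i\langle f_i,w_i\rangle$,
and the dot product on $\mathbb C^n$ is bilinear.

\begin{lemma}\label{average}
Let $f$ satisfy Assumption B. Let $c_1,\dots,c_L$ be distinct positive numbers
and $a_1,\dots,a_L$ be $\mathbb C^n$-valued amplitudes. Put
\[
w_\omega=\sum_{l=1}^La_l(y,\omega^{-1})e^{{\rm i}c_l\omega r},\qquad
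X(\omega)=\omega^{m/2}\langle f,w_\omega\rangle.
\]
Then, almost surely,
\[
\lim_{Q\to\infty}\frac1{Q-1}\int_1^Q|X(\omega)|^2{\rm d}\omega
=T:=\sum_{l=1}^Lc_l^{-m}\int_D|a_l(y,0)|^2\phi(y){\rm d}y.
\]
\end{lemma}

\begin{proof}
The process $X$ is centered and Gaussian. Its paths are continuous because
$\omega\mapsto w_\omega$ is continuous into $C_0^\infty$. The components of $f$
are uncorrelated and $\|w_\nu\|\lesssim1$. Therefore Lemma \ref{wave}, applied to
each component of each term of $w_\omega$, and the Cauchy--Schwarz inequality
give
\begin{equation}\label{cov}
\mathbb E\big[X(\omega)\overline{X(\nu)}\big]
=\Big(\frac\nu\omega\Big)^{m/2}\bigg(\sum_{j,l}c_j^{-m}
\int_Dg_{jl}\,e^{{\rm i}(c_j\omega-c_l\nu)r}{\rm d}y+O(\omega^{-1})\bigg)
\end{equation}
for all $\omega,\nu\ge1$, where
$g_{jl}=\phi(y)\,a_j(y,\omega^{-1})\cdot\overline{a_l(y,\nu^{-1})}$. The same
formula holds for $\mathbb E[X(\omega)X(\nu)]$, with $a_l$ in place of
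$\overline{a_l}$ and $c_j\omega+c_l\nu$ in place of $c_j\omega-c_l\nu$. In both
cases the functions $g=g_{jl}$ are bounded in $C^1$ and supported in
${\rm supp}\,\phi$. For real $\tau$, integration by parts gives
$\tau\int ge^{{\rm i}\tau r}{\rm d}y
={\rm i}\int\nabla\cdot(g\theta)e^{{\rm i}\tau r}{\rm d}y$, so
\begin{equation}\label{parts}
\bigg|\int_Dg\,e^{{\rm i}\tau r}{\rm d}y\bigg|\lesssim\frac1{1+|\tau|}.
\end{equation}

Let $S(Q)=\int_1^Q|X(\omega)|^2{\rm d}\omega$. To find its mean, take
$\nu=\omega$ in \eqref{cov}. The terms with $j\ne l$ are $O(\omega^{-1})$ by
\eqref{parts}, and $a_l(y,\omega^{-1})=a_l(y,0)+O(\omega^{-1})$. Hence
\begin{equation}\label{mean}
\mathbb E|X(\omega)|^2=T+O(\omega^{-1}),\qquad\text{and so}\qquad
\mathbb ES(Q)/Q\to T.
\end{equation}

To bound its variance, let
$K(\omega,\nu)={\rm Cov}(|X(\omega)|^2,|X(\nu)|^2)$. By \eqref{wick},
\eqref{cov}, \eqref{parts}, and $c_j\omega+c_l\nu\ge|c_j\omega-c_l\nu|$,
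\[
0\le K(\omega,\nu)\lesssim\frac1{\omega^2}
+\sum_{j,l}\frac1{(1+|c_j\omega-c_l\nu|)^2}
\qquad\text{whenever }\nu^m\le\omega^m.
\]
The integral of the right side over $\omega\in[1,\infty)$ is bounded uniformly
in $\nu$. Since $K$ is symmetric, the region $\nu^m\le\omega^m$ carries at least
half of its integral over $[1,Q]^2$. Thus
\begin{equation}\label{var}
{\rm Var}\,S(Q)=\int_1^Q\!\!\int_1^QK(\omega,\nu)\,{\rm d}\omega\,{\rm d}\nu
\lesssim Q.
\end{equation}

By \eqref{var}, the series
$\sum_{N\ge1}N^{-4}\big(S(N^2)-\mathbb ES(N^2)\big)^2$ has finite expectation, so
its terms tend to zero almost surely. With \eqref{mean}, this shows that
$S(N^2)/N^2\to T$ almost surely. Finally, $S$ is nondecreasing, so
\[
\frac{S(N^2)}{(N+1)^2}\le\frac{S(Q)}Q\le\frac{S((N+1)^2)}{N^2}
\qquad\text{for }N^2\le Q\le(N+1)^2.
\]
Hence $S(Q)/Q\to T$ almost surely, which proves the lemma.
\end{proof}

\section{Acoustic waves}

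In this section the source is scalar. We write the Green function as one
spherical wave and apply Lemma \ref{average}.

\subsection{The direct scattering problem}

For $\kappa>0$, the acoustic field satisfies
\begin{equation}\label{helm}
\Delta u+\kappa^2u=f\quad\text{in }\mathbb R^d,\qquad
\lim_{|x|\to\infty}|x|^{\frac{d-1}2}(\partial_{|x|}u-{\rm i}\kappa u)=0,
\end{equation}
the limit being uniform in the direction. The outgoing Green functions are
\[
\Phi_2(x,y,\kappa)=\frac{\rm i}4H_0^{(1)}(\kappa|x-y|),\qquad
\Phi_3(x,y,\kappa)=\frac{e^{{\rm i}\kappa|x-y|}}{4\pi|x-y|}.
\]
Almost every realization of $f$ is a compactly supported distribution. Its
convolution with $-\Phi_d$ solves \eqref{helm} and is smooth outside
$\overline D$. There is no other distributional solution: by elliptic
regularity, the difference of two solutions is a smooth entire radiating
solution, and such a solution vanishes \cite[Chapters 2 and 3]{CK}. In
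particular,
\begin{equation}\label{field}
u(x,\kappa)=-\langle f,\chi\,\Phi_d(x,\cdot,\kappa)\rangle,\qquad x\in U,
\end{equation}
where $\chi\in C_0^\infty(\mathbb R^d\setminus\{x\})$ equals one near
$\overline D$.

For $z>0$, Hankel's integral \cite[Sections 6.12 and 7.2]{W} is
\[
H_0^{(1)}(z)=\sqrt{\frac2{\pi z}}\,\frac{e^{{\rm i}(z-\pi/4)}}{\sqrt\pi}
\int_0^\infty e^{-t}t^{-1/2}\Big(1+\frac{{\rm i}t}{2z}\Big)^{-1/2}{\rm d}t.
\]
Therefore we have the exact identity
\begin{equation}\label{green}
\chi(y)\Phi_d(x,y,\kappa)
=\kappa^{\frac{d-3}2}b_d(y,\kappa^{-1})e^{{\rm i}\kappa r},
\end{equation}
where
\[
b_2(y,h)=\frac{\chi(y)e^{{\rm i}\pi/4}}{\pi\sqrt{8r}}\int_0^\infty
e^{-t}t^{-1/2}\Big(1+\frac{{\rm i}ht}{2r}\Big)^{-1/2}{\rm d}t,\qquad
b_3(y,h)=\frac{\chi(y)}{4\pi r}.
\]
Both are amplitudes. Indeed, $|1+{\rm i}s|\ge1$ for real $s$, so each derivative
in $(y,h)$ of the last factor of the integrand is bounded by a polynomial in
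$t$, locally uniformly in $y\ne x$ and $h\in\mathbb R$. In both dimensions,
\begin{equation}\label{lead}
|b_d(y,0)|^2=\frac1{4(2\pi r)^{d-1}},\qquad y\in D.
\end{equation}

\subsection{The two- and three-dimensional cases}

Define
\begin{equation}\label{TA}
T^{(d)}_{\rm A}(x)=\frac1{4(2\pi)^{d-1}}\int_D\frac{\phi(y)}{|x-y|^{d-1}}
{\rm d}y,\qquad x\in U.
\end{equation}
We first check that this function loses no information about $\phi$.

\begin{lemma}\label{riesz}
If $\psi\in C_0^\infty(D)$ and $\int_D|x-y|^{1-d}\psi(y){\rm d}y=0$ for all
$x\in U$, then $\psi=0$.
\end{lemma}

\begin{proof}
We have $\Delta_x|x-y|^{-l}=l(l+2-d)|x-y|^{-l-2}$, and the coefficient is
nonzero for $l\ge d-1$. Applying $\Delta_x$ repeatedly, we obtain
\[
\int_D|x-y|^{1-d}P(|x-y|^{-2})\psi(y){\rm d}y=0,\qquad x\in U,
\]
for every polynomial $P$. For fixed $x\in U$, the argument of $P$ stays in a
compact subinterval of $(0,\infty)$. By the Weierstrass theorem, the identity
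holds for every continuous $P$ on $(0,\infty)$. In particular,
\[
\int_D|x-y|^{2j}\psi(y){\rm d}y=0,\qquad x\in U,\quad j=0,1,2,\dots.
\]
These integrals are polynomials in $x$, so they vanish for all
$x\in\mathbb R^d$. Summing the exponential series gives
$\int_De^{-t|x-y|^2}\psi(y){\rm d}y=0$ for all $x\in\mathbb R^d$ and $t>0$.
Multiply by $(t/\pi)^{d/2}$ and let $t\to\infty$ to get $\psi(x)=0$.
\end{proof}

\begin{theorem}\label{acoustic}
Let $f$ satisfy Assumption B with $n=1$, and let $u$ solve \eqref{helm}. For
every $x\in U$, almost surely,
\begin{equation}\label{limA}
\lim_{Q\to\infty}\frac1{Q-1}\int_1^Q\kappa^{m+3-d}|u(x,\kappa)|^2{\rm d}\kappa
=T^{(d)}_{\rm A}(x).
\end{equation}
The function $T^{(d)}_{\rm A}$ on $U$ determines $\phi$. With probability one,
so do the data $|u(x,\kappa)|$, $x\in U$, $\kappa\ge1$, of a single realization.
\end{theorem}

\begin{proof}
Apply Lemma \ref{average} with $L=1$, $c_1=1$, and $a_1=b_d$. By \eqref{field}
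and \eqref{green}, $X(\kappa)=-\kappa^{(m+3-d)/2}u(x,\kappa)$, and
\eqref{lead} identifies the limit as $T^{(d)}_{\rm A}(x)$.

Lemma \ref{riesz}, applied to the difference of two strengths, shows that
$T^{(d)}_{\rm A}$ determines $\phi$. Outside one null set, \eqref{limA} holds at
all points of a fixed countable dense subset of $U$. These values determine the
continuous function $T^{(d)}_{\rm A}$, which proves the last assertion.
\end{proof}

\section{Elastic waves}

The source is now a vector field $\bm f=(f_1,\dots,f_d)^\top$. The only new step
is to write the Green tensor as a sum of two spherical waves.

\subsection{The direct scattering problem}

Let the Lam\'e constants satisfy $\mu>0$ and $\lambda+\mu>0$, and put
\[
c_{\rm p}=(\lambda+2\mu)^{-1/2},\qquad c_{\rm s}=\mu^{-1/2},\qquad
\kappa_{\rm p}=c_{\rm p}\omega,\qquad\kappa_{\rm s}=c_{\rm s}\omega.
\]
Then $c_{\rm p}<c_{\rm s}$. The displacement satisfies the Navier equation
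\begin{equation}\label{navier}
\mu\Delta\bm u+(\lambda+\mu)\nabla\nabla\cdot\bm u+\omega^2\bm u=\bm f
\quad\text{in }\mathbb R^d
\end{equation}
and the Kupradze--Sommerfeld condition. This means that its parts
$\bm u_{\rm p}=-\kappa_{\rm p}^{-2}\nabla\nabla\cdot\bm u$ and
$\bm u_{\rm s}=\bm u-\bm u_{\rm p}$ satisfy the radiation condition in
\eqref{helm} with wavenumbers $\kappa_{\rm p}$ and $\kappa_{\rm s}$. The outgoing
Green tensor is
\begin{equation}\label{tensor}
\bm G(x,y,\omega)=c_{\rm s}^2\Phi_d(x,y,\kappa_{\rm s})\bm I
+\omega^{-2}\nabla\nabla^\top
\big(\Phi_d(x,y,\kappa_{\rm s})-\Phi_d(x,y,\kappa_{\rm p})\big),
\end{equation}
where the Hessians in $x$ and in $y$ coincide. As in Section 3.1, the
convolution of $\bm f$ with $-\bm G$ is a radiating solution. It is the only one,
since for $\bm f=0$ both $\bm u_{\rm p}$ and $\bm u_{\rm s}$ are entire radiating
solutions of Helmholtz equations. Thus
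\begin{equation}\label{disp}
u_i(x,\omega)=-\sum_{j=1}^d\langle f_j,\chi\,G_{ij}(x,\cdot,\omega)\rangle,
\qquad x\in U.
\end{equation}

\subsection{The two- and three-dimensional cases}

\begin{lemma}\label{two}
There are matrix-valued amplitudes $\bm A_{\rm s}$ and $\bm A_{\rm p}$ such that,
for $y$ in a neighborhood of $\overline D$ and $\omega\ge1$,
\[
\bm G(x,y,\omega)=\omega^{\frac{d-3}2}\Big(
\bm A_{\rm s}(y,\omega^{-1})e^{{\rm i}c_{\rm s}\omega r}
+\bm A_{\rm p}(y,\omega^{-1})e^{{\rm i}c_{\rm p}\omega r}\Big),
\]
and
\[
\bm A_{\rm s}(y,0)=c_{\rm s}^{\frac{d+1}2}b_d(y,0)(\bm I-\theta\theta^\top),
\qquad
\bm A_{\rm p}(y,0)=c_{\rm p}^{\frac{d+1}2}b_d(y,0)\,\theta\theta^\top.
\]
\end{lemma}

\begin{proof}
For $c>0$, formula \eqref{green} gives
$\chi\Phi_d(x,y,c\omega)=\omega^{(d-3)/2}a(y,\omega^{-1})e^{{\rm i}c\omega r}$
with the amplitude $a(y,h)=c^{(d-3)/2}b_d(y,h/c)$. On a wave of this form,
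$\omega^{-1}\partial_j$ acts by replacing $a$ with the amplitude
${\rm i}c\theta_ja+h\partial_ja$. Hence $\omega^{-2}\nabla\nabla^\top$ replaces
$a$ with a matrix-valued amplitude that equals $-c^2\theta\theta^\top a(y,0)$ at
$h=0$. Insert this in \eqref{tensor} for $c=c_{\rm s}$ and $c=c_{\rm p}$, and
recall that $\chi=1$ near $\overline D$.
\end{proof}

\begin{theorem}\label{elastic}
Let $\bm f$ satisfy Assumption B with $n=d$, and let $\bm u$ be the radiating
solution of \eqref{navier}. For every $x\in U$, almost surely,
\[
\lim_{Q\to\infty}\frac1{Q-1}\int_1^Q\omega^{m+3-d}|\bm u(x,\omega)|^2
{\rm d}\omega=T^{(d)}_{\rm E}(x),
\]
where
\begin{equation}\label{TE}
T^{(d)}_{\rm E}(x)
=\frac{(d-1)c_{\rm s}^{d+1-m}+c_{\rm p}^{d+1-m}}{4(2\pi)^{d-1}}
\int_D\frac{\phi(y)}{|x-y|^{d-1}}{\rm d}y.
\end{equation}
The function $T^{(d)}_{\rm E}$ on $U$ determines $\phi$. With probability one,
so do the data $|\bm u(x,\omega)|$, $x\in U$, $\omega\ge1$, of a single
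realization.
\end{theorem}

\begin{proof}
Apply Lemma \ref{average} with $L=2$, $(c_1,c_2)=(c_{\rm s},c_{\rm p})$, and with
the $i$th rows of $\bm A_{\rm s}$ and $\bm A_{\rm p}$ as amplitudes. By
\eqref{disp} and Lemma \ref{two},
$X(\omega)=-\omega^{(m+3-d)/2}u_i(x,\omega)$. Summing over $i$, we find that the
limit exists almost surely and equals
\[
\int_D\Big(c_{\rm s}^{-m}|\bm A_{\rm s}(y,0)|_{\rm F}^2
+c_{\rm p}^{-m}|\bm A_{\rm p}(y,0)|_{\rm F}^2\Big)\phi(y){\rm d}y,
\]
where $|\cdot|_{\rm F}$ is the Frobenius norm. The matrices
$\bm I-\theta\theta^\top$ and $\theta\theta^\top$ are orthogonal projections of
ranks $d-1$ and $1$, and these ranks are their squared Frobenius norms. Together
with \eqref{lead}, this gives \eqref{TE}. Since $T^{(d)}_{\rm E}$ is a known
positive multiple of $T^{(d)}_{\rm A}$, the uniqueness assertions follow as in
Theorem \ref{acoustic}.
\end{proof}

For $d\le m<d+\frac12$, Theorems \ref{acoustic} and \ref{elastic} are the four
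recovery theorems of \cite{LHL}, with the constant $C$ in \eqref{main} corrected
as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c}
&\text{proved here}&\text{arXiv version of \cite{LHL}}\\\hline
\text{acoustic, }d=2&1/(8\pi)&-1/(512\pi)\\
\text{acoustic, }d=3&1/(16\pi^2)&1/(128\pi^2)\\
\text{elastic, }d=2&(c_{\rm s}^{3-m}+c_{\rm p}^{3-m})/(8\pi)
&(c_{\rm s}^{3-m}+c_{\rm p}^{3-m})/(32\pi)\\
\text{elastic, }d=3&(2c_{\rm s}^{4-m}+c_{\rm p}^{4-m})/(16\pi^2)
&c_{\rm p}^{4-m}/(128\pi^2)
\end{array}
\]
The discrepancy does not affect uniqueness. The value $1/(8\pi)$ agrees with
\cite{LW1}. Both acoustic values agree with the biharmonic formula of \cite{LW2},
once the factor $1/(2\kappa^2)$ in the biharmonic Green function is taken into
account. As a further check, if $d=3$ and $f$ is $\sqrt\phi$ times white noise,
the It\^o isometry gives $\mathbb E|u(x,\kappa)|^2=T^{(3)}_{\rm A}(x)$ at every
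frequency.

\section{Conclusion}

The single-realization theorem for acoustic and elastic sources follows from one
estimate for the covariance operator on spherical waves, one integration by
parts, and a second-moment argument. The covariance decay obtained in this way
is weaker than the rapid decay sought in \cite{LHL}, but it is square
integrable, which is all that the theorem needs. No regularity of individual
realizations is used, and this is why the order $m$ is unrestricted. The wave
equation enters only through the form of its Green function, so Lemma
\ref{average} is available whenever that function is a finite sum of spherical
waves with distinct speeds.

\end{document}
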